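# Forward $D$-Meson Production at the LHC with Massive Intrinsic Charm

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive the next-to-leading-order cross section for a massive incoming charm quark to produce an identified charm quark at large rapidity. The result holds in high-energy factorization and is exact in the ratio of mass to transverse momentum. It supplies, at every order in $\alpha_s$, the leading small-$x$ part of the mass terms that general-mass predictions for intrinsic charm have omitted. I obtain the subtraction terms needed to resum mass logarithms together with small-$x$ logarithms. I also give a low-$p_T$ matching that needs no tuned scale and preserves the fixed-order total cross section. All results are analytic, and no comparison with data is made.

Charmed-meson spectra have been measured at the LHC by ALICE [1], ATLAS [2], CMS [3] and LHCb [4]. Spiesberger and collaborators [5] predicted them at next-to-leading order (NLO) in the general-mass variable-flavor-number scheme (GM-VFNS) and found that intrinsic charm [6] would be visible at large rapidity. Their calculation treats incoming charm quarks as massless, keeps small-$x$ logarithms only to fixed order, and describes low $p_T$ by tuning the factorization scales. Here I lift these three restrictions in the forward region.

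Other treatments of low $p_T$ are given in Refs. [7–9]. NNLO accuracy has been reached for bottom spectra [10] and total charm cross sections [11], and small-$x$ logarithms have been resummed at fixed flavor number [12]. None of these calculations has massive incoming charm at NLO. Such coefficient functions can be dropped if charm is generated perturbatively, but not if it has an intrinsic component [13], for which the evidence is disputed [14]. For $D$-meson hadroproduction they have, to my knowledge, been available only at tree level [15], and forward studies of intrinsic charm also work at tree level [16].

The closest earlier work is by Ciafaloni and Rodrigo [17]. They combined massive real emission with the one-loop vertex of Ref. [18], but integrated over the outgoing quark, so their result gives no spectrum. The NLO spectrum is known for massless quarks [19]. The gluon channel below, Eq. (1), is also known, including a hypergeometric representation [20]. The new results are the massive spectrum (2), its evaluation, and the matching of both channels to the GM-VFNS.

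Let the observed quark have mass $m$, transverse momentum $\mathbf p$ with $p=|\mathbf p|$, and transverse mass $m_T$. It carries the fraction $x=m_Te^y/\sqrt s$ of the plus momentum of the first proton. The second proton is probed at $x_2\sim m_Te^{-y}/\sqrt s\ll1$. Meson spectra follow by convolution with a non-perturbative fragmentation function.

I use high-energy factorization [19,21] in the following form. Up to powers of $x_2$, the partons of the first proton are collinear and scatter eikonally, with one exchanged gluon in the amplitude. A parton with Casimir $C$ receives the transverse momentum $\mathbf k$ with cross section
$$
\frac{d\sigma}{d^2k}=\mathcal N C\,\frac{F(k^2)}{k^2},\qquad \mathcal N=\frac{4\pi\alpha_s}{N_c^2-1}.
$$
The unintegrated gluon distribution $F$ contains all gluons with plus momentum below a cutoff $k^+$, and also the closed charm loops on the exchanged gluon. At leading order $dF/d\ln k^+=(\alpha_sN_c/\pi)\chi F$. The BFKL operator $\chi$ multiplies $(k^2)^{\gamma-1}$ by $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. I set the cutoff equal to the plus momentum of the observed quark.

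Let $g$ be the gluon distribution of the first proton and $c$ its scale-independent intrinsic charm distribution in the three-flavor scheme, both smooth. Define $\varphi_g(z)=(x/z)g(x/z)$ and $\varphi_c(z)=(x/z)c(x/z)$, which vanish for $z<x$. With $\bar z=1-z$ and $T_R=1/2$, the two channels have the following parameters.

| channel | $a$ | $b$ | $e$ | $M$ |
|---|---|---|---|---|
| $g\to c\bar c$ | $T_R(z^2+\bar z^2)$ | $2T_Rz\bar z$ | $2T_Rz\bar z$ | $m$ |
| $c\to cg$ | $(1+z^2)/\bar z$ | $-2z/\bar z$ | $\bar z$ | $\bar zm$ |

Write $f=F(p^2)/p^2$ and $\chi f=(\chi F)(p^2)/p^2$. The cross section with full mass dependence is $\sigma_{\rm FO}=\sigma_g+\sigma_c$, where
$$
\frac{d\sigma_g}{dy\,d^2p}=\mathcal N\frac{\alpha_s}{2\pi}\int_0^1\!dz\,\varphi_g(z)\,\big[C_FI_{11}+N_cI_{zz}-N_cI_{1z}\big],\tag{1}
$$
$$
\begin{aligned}
\frac{d\sigma_c}{dy\,d^2p}=\mathcal NC_F\bigg\{\varphi_c(1)f+\frac{\alpha_s}{2\pi}\int_0^1\!dz\,\bigg(&\varphi_c(z)\Big[C_FI_{11}+C_FI_{zz}+\frac{I_{1z}}{N_c}\Big]\\
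&-\varphi_c(1)\Big[W+\frac{2N_c\chi}{\bar z}\Big]f\bigg)\bigg\}.
\end{aligned}\tag{2}
$$
The virtual term is
$$
W=\frac{N_c}{2}\,U\Big(\frac{z^2p^2}{M^2}\Big)-\frac1{2N_c}\,U\Big(\frac{p^2}{m^2}\Big),\qquad U(r)=a\,rB(r)+2b\,[1-B(r)],\tag{3}
$$
$$
B(r)=\int_0^1\frac{dv}{1+rv(1-v)}=\frac{4\,{\rm arsinh}(\sqrt r/2)}{\sqrt{r(r+4)}} .
$$
For the real terms, set $\tau=p^2+M^2$, $\epsilon=M^2/\tau$, $u=1-\epsilon$, $w=2\epsilon-1$ and $\kappa=k^2/\tau$, and define
$$
\rho(\kappa)=\frac1{\sqrt{1+2w\kappa+\kappa^2}},\qquad \rho_z=\rho(z^2\kappa),\qquad \eta=\frac{\rho-z\rho_z}{\bar z(1-z\kappa)} .
$$
Then
$$
\begin{aligned}
I_{11}&=\frac1{\tau^2}\int dk^2\,F(k^2)\Big[a\rho+\frac{b\epsilon}{\kappa}\big(1-2\rho+(1+\kappa)\rho^3\big)\Big],\\
I_{1z}&=\frac1{\tau^2}\int dk^2\,F(k^2)\Big[\frac a2\big(\rho+z^2\rho_z-\bar z^2\eta\big)+\frac{b\epsilon}{\kappa}\big(1-\rho-\rho_z+\eta\big)\Big].
\end{aligned}\tag{4}
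$$
To obtain $I_{zz}$, replace $\kappa$ by $z^2\kappa$ in the bracket of $I_{11}$ and multiply by $z^2$. All integrals converge without a regulator.

I derive these formulas in light-cone perturbation theory [22]. The splitting wave function has one part linear in the relative transverse momentum $\mathbf q$ and one linear in the mass. In helicity sums it acts as the real three-component vector
$$
\Psi(\mathbf q)=\frac{\big(\sqrt a\,\mathbf q,\ \sqrt{a+b}\,M\big)}{D_{\mathbf q}},\qquad D_{\mathbf q}=q^2+M^2 .
$$
The splitting probability is $(\alpha_s/2\pi^2)\Psi^2\,dz\,d^2q$, with an extra factor $C_F$ for $c\to cg$. Expanding the square gives
$$
\big[\Psi(\mathbf q)-\Psi(\mathbf q')\big]^2=a\,\frac{(\mathbf q-\mathbf q')^2}{D_{\mathbf q}D_{\mathbf q'}}+bM^2\Big(\frac1{D_{\mathbf q}}-\frac1{D_{\mathbf q'}}\Big)^2 .\tag{5}
$$

The exchanged gluon, with color $j$, can hit the observed quark, its partner, or the parent. These three amplitudes contain $\Psi(\mathbf p-\mathbf k)$, $\Psi(\mathbf p)$ and $-\Psi(\mathbf p-z\mathbf k)$, respectively. Put $A_1=\Psi(\mathbf p-\mathbf k)-\Psi(\mathbf p)$ and $A_z=\Psi(\mathbf p-z\mathbf k)-\Psi(\mathbf p)$, and let $i$ be the color of the other gluon. By color conservation the amplitudes add up to
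$$
t^jt^iA_1-[t^j,t^i]A_z\quad(g\to c\bar c),\qquad\quad t^jt^iA_1-t^it^jA_z\quad(c\to cg).
$$
Their color-averaged squares give the real-emission brackets in (1) and (2), with
$$
I_{\alpha\beta}=\int\frac{d^2k}{\pi k^2}\,F(k^2)\,A_\alpha\cdot A_\beta .
$$
The azimuthal averages of $\tau/D_{\mathbf p-\mathbf k}$ and of its square are $\rho$ and $(1+\kappa)\rho^3$. The identity $D_{\mathbf p-z\mathbf k}-zD_{\mathbf p-\mathbf k}=\bar z(\tau-zk^2)$ shows that the average of $\tau^2/(D_{\mathbf p-\mathbf k}D_{\mathbf p-z\mathbf k})$ is $\eta$. Together with (5), this gives (4).

The virtual correction is the overlap of the dressed quark states before and after the scattering. Only its helicity-conserving part interferes with the Born term. A kick on the quark of the $cg$ state shifts $\mathbf q$ by $\bar z\mathbf p$ and has the color factor $-1/(2N_c)$. A kick on the gluon shifts it by $-z\mathbf p$ and has the factor $N_c/2$. Normalization of the state contributes $-C_F\Psi^2$. Since $C_F=N_c/2-1/(2N_c)$, the three terms combine into two squares. The Born cross section is multiplied by $1-(\alpha_s/2\pi)\int dz\,W$, with
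$$
W=\int\frac{d^2q}{\pi}\Big\{\frac{N_c}2\big[\Psi(\mathbf q)-\Psi(\mathbf q-z\mathbf p)\big]^2-\frac1{2N_c}\big[\Psi(\mathbf q)-\Psi(\mathbf q+\bar z\mathbf p)\big]^2\Big\}.
$$
Equation (5) and one Feynman parameter give (3).

Soft gluons are first removed by the cut $\bar z>\delta$ and counted in $F$. The Born term then contains
$$
F+\frac{\alpha_sN_c}{\pi}\ln\delta\;\chi F=F-\frac{\alpha_s}{2\pi}\int_0^{1-\delta}\!dz\,\frac{2N_c\chi F}{\bar z},
$$
which accounts for the last term of (2). I show below that the limit $\delta\to0$ exists.

Everything is linear in $F$, so I now consider one Mellin component $F\propto(k^2)^{\gamma-1}$ with $0<{\rm Re}\,\gamma<1$. Define
$$
\Phi(\gamma)=\int_0^\infty\! d\kappa\,\kappa^{\gamma-1}\rho=\frac{\pi}{\sin\pi\gamma}\,{}_2F_1(\gamma,1-\gamma;1;u),\qquad Y(\gamma)=\int_0^\infty\! d\kappa\,\kappa^{\gamma-1}\eta .\tag{6}
$$
The closed form follows by expanding $\rho=[(1+\kappa)^2-4u\kappa]^{-1/2}$ in $u$. Both functions are continued analytically in $\gamma$, so that pure powers of $\kappa$ integrate to zero. Integrating $\partial_\kappa(\kappa^\gamma/\rho)$, and using the definition of $\eta$, one finds
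$$
\begin{aligned}
&\gamma\,\Phi(\gamma)+(2\gamma+1)w\,\Phi(\gamma+1)+(\gamma+1)\Phi(\gamma+2)=0,\\
&Y(\gamma)-zY(\gamma+1)=\frac{1-z^{1-2\gamma}}{\bar z}\,\Phi(\gamma).
\end{aligned}\tag{7}
$$
Because $2\epsilon(1+\kappa)\rho^3=\partial_\kappa[(\kappa-1)\rho]$, the coefficient of $b$ in $I_{11}$ has the Mellin transform $-2\epsilon\Phi(\gamma-1)+\frac12(2-\gamma)[\Phi(\gamma-1)-\Phi(\gamma-2)]$. For $I_{1z}$ it is $\epsilon[Y(\gamma-1)-(1+\zeta)\Phi(\gamma-1)]$, where $\zeta=z^{2-2\gamma}$. Applying (7) gives $I_{zz}=\zeta I_{11}$ and
$$
\begin{aligned}
\frac{I_{11}}{fu^{2-\gamma}}&=a\Phi(\gamma)+\frac b2\Big\{(1-\gamma)\Phi(\gamma)+\big[(1-2\gamma)w-\gamma\big]\Phi(\gamma-1)\Big\},\\
\frac{I_{1z}}{fu^{2-\gamma}}&=\frac a2\Big[(1+\zeta)\Phi(\gamma)-\bar z^2Y(\gamma)\Big]+bz\epsilon\Big[Y(\gamma)+\frac{1-z^{1-2\gamma}}{\bar z}\,\Phi(\gamma-1)\Big].
\end{aligned}\tag{8}
$$
For $\epsilon\to0$, the expansion of ${}_2F_1$ about $u=1$ gives $\Phi(\gamma)=-\ln\epsilon+\chi(\gamma)+O(\epsilon\ln\epsilon)$. With $\chi(\gamma)-\chi(\gamma-1)=2/(1-\gamma)$, this yields
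$$
I_{11}=f\Big[a\Big(\ln\frac{p^2}{M^2}+\chi\Big)+b+O(a\,\epsilon\ln\epsilon)\Big].\tag{9}
$$
Similarly, $U(r)=U_0(r)+O(a\ln r/r)$ at large $r$, where $U_0(r)=2a\ln r+2b$.

To see that (2) converges at $z=1$, write its real-emission bracket as $\frac{N_c}2(I_{11}+I_{zz})-\frac1{2N_c}I_\times$, with $I_\times=I_{11}+I_{zz}-2I_{1z}$. In this channel $\epsilon=O(\bar z^2)$. By (9), the real and virtual terms proportional to $N_c/2$ combine to $2N_c\chi f/\bar z+O(\ln\bar z)$. The last term of (2) cancels this pole, which is independent of $m$. In $I_\times$, the substitution $\mathbf k=\mathbf p-\bar z\mathbf q$ gives
$$
I_\times=\int\frac{d^2q}{\pi}\,\frac{F(k^2)}{k^2}\Big[\frac{a\,k^2}{d_1d_2}+bm^2\Big(\frac1{d_1}-\frac1{d_2}\Big)^2\Big],\tag{10}
$$
with $d_1=q^2+m^2$ and $d_2=(\mathbf p+z\mathbf q)^2+m^2$. For $q<p/(2\bar z)$ the integrand can be expanded in $\bar z$ at fixed $a$ and $b$. The rest of the plane gives a relative contribution $O(\bar z^2)$. Hence $I_\times=fU(p^2/m^2)+O(\bar z^0)$, and its pole cancels against the second term of $W$. Since $\varphi_c(z)-\varphi_c(1)=O(\bar z)$, the full integrand is $O(\ln\bar z)$. This completes the derivation.

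Expansion in $\gamma$ connects the result with collinear factorization [21]. One sets $F=\gamma(k^2/\mu^2)^\gamma G/k^2$, where $G=x_2g(x_2,\mu^2)$ and $\gamma$ is the small-$x$ gluon anomalous dimension. This normalization agrees with the $\overline{\rm MS}$ scheme through relative order $\gamma^2$. At lowest order $\gamma G$ stands for $(\alpha_s/\pi)\int_{x_2}^1dx'\,[N_cg+C_F\Sigma]$, with $\Sigma$ the quark singlet. The terms of order $\gamma^n$ in $I_{\alpha\beta}$ and $Wf$ give the leading small-$x$ mass dependence at order $\alpha_s^{n+2}$.

The first two terms are elementary. From (6) and (7), up to $O(\gamma)$,
$$
\Phi(\gamma)=\frac1\gamma-\ln\epsilon,\qquad \Phi(\gamma-1)=-w\Phi(\gamma)+w-1,\qquad Y(\gamma)=\Phi(\gamma)+\frac{2z\ln z}{\bar z}+zY(1).
$$
Combining the two denominators in $Y(1)$ with one parameter gives
$$
Y(1)=\int_0^\infty\frac{dv}{\bar z^2v+\epsilon(v+z)^2}=\frac{2\lambda}{\bar z^2},\qquad \lambda=\beta\ln\frac{1+\beta}{1-\beta},\qquad \beta=\frac{\bar z}{\sqrt{\bar z^2+4\epsilon z}} .
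$$
With $h=a+2bu\epsilon$ and $\Lambda=\ln[\tau^2/(M^2\mu^2)]$, Eq. (8) becomes, up to $O(\gamma^2)$,
$$
\begin{aligned}
\tau^2I_{11}/G&=h+\gamma\big[h\Lambda+b(1-6u\epsilon)\big],\\
\tau^2I_{zz}/(z^2G)&=h+\gamma\big[h(\Lambda-2\ln z)+b(1-6u\epsilon)\big],\\
\tau^2I_{1z}/(zG)&=h+\gamma\Big[h\Lambda-a(\ln z+\lambda)+2b\epsilon\Big(\frac{2uz\ln z}{\bar z}-u+\frac{z\lambda}{\bar z^2}\Big)\Big].
\end{aligned}\tag{11}
$$
Together with $Wf=\gamma GW/p^4+O(\gamma^2)$, this gives the mass dependence of the $O(\alpha_s^3)$ cross sections for $cg\to cX$ and $cq\to cX$ at high energy, apart from the charm loops contained in $F$.

Three known results provide checks.

1. At order $\gamma^0$ the brackets in (1) and (2) are proportional to $(C_F-N_cz\bar z)h$ and $(C_F\bar z^2+N_cz)h$. They reproduce the massive Born cross sections for $gg\to c\bar c$ and $cg\to cg$ [15].
2. For a Coulomb field screened at a small momentum $k_0$, one replaces $\Lambda$ by $\ln[\tau^2/(M^2k_0^2)]-1$. In the charm channel, $\bar z$ times the first bracket of (11) is then $(1+z^2-4zu\epsilon)\ln[\tau^2/(M^2k_0^2)]-(1+z)^2+16zu\epsilon$. This is Schiff's bremsstrahlung formula [23].
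3. Integrating the real term of (2) over $\mathbf p$ at fixed $\mathbf k$ and adding the virtual term leaves the relative correction $(\alpha_sN_c/4\pi)\int dz\,U(k^2/M^2)$. Its integrand has the mass dependence found in Eq. (4.1) of Ref. [17], which tests $W$ against an independent one-loop calculation.

The GM-VFNS requires the limit $m\to0$ with logarithms retained, which I call $\sigma_0$. For $I_{1z}$, use
$$
\rho+z^2\rho_z-\bar z^2\eta=z\,\frac{(1-\kappa)\rho+(1-z^2\kappa)\rho_z}{1-z\kappa}
$$
and $(1-\kappa)\rho\to{\rm sign}(1-\kappa)$. The $b$ term of $I_{1z}$ vanishes by (8). With (9) and $U\to U_0$, the limits are
$$
\begin{aligned}
I_{11}&\to f\Big[K+a\Big(\ln\frac{p^2}{\mu^2}+\chi\Big)+e\Big],\qquad
I_{1z}\to fa\int_0^1dv\,\frac{zv^{\gamma-1}+\zeta v^{-\gamma}}{1-zv},\\
W&\to2C_F\Big[K+a\ln\frac{p^2}{\mu^2}+e\Big]+2a\Big(N_c\ln z-\frac{\ln\bar z}{N_c}\Big).
\end{aligned}\tag{12}
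$$
The mass survives only in $K=a\ln(\mu^2/M^2)+b-e$, which in the two channels reads
$$
K_g=T_R(z^2+\bar z^2)\ln\frac{\mu^2}{m^2},\qquad K_c=\frac{1+z^2}{\bar z}\Big(\ln\frac{\mu^2}{\bar z^2m^2}-1\Big).
$$
Its contribution to $d\sigma_0/dy\,d^2p$ is
$$
\mathcal Nf\,\frac{\alpha_s}{2\pi}\int_0^1dz\,\Big\{(C_F+N_c\zeta)K_g\,\varphi_g(z)+C_F^2K_c\big[(1+\zeta)\varphi_c(z)-2\varphi_c(1)\big]\Big\}.\tag{13}
$$

The functions $K_g$ and $C_F[K_c]_+$, times $\alpha_s/2\pi$, are the one-loop $\overline{\rm MS}$ matching functions for both the charm distribution and the perturbative fragmentation functions [13,24]. A fragmenting parent has transverse momentum $p/z$, which supplies the factor $\zeta$. Thus (13) is exactly the first-order term of the massless Born cross section with four-flavor distributions and fragmentation functions. It is the GM-VFNS subtraction term for every $\gamma$, and the rest of $\sigma_0$ gives the massless coefficient functions.

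Let $\sigma_{\rm ZM}$ be the massless NLO cross section [19] with the same definition of $F$, evaluated with DGLAP-evolved distributions and fragmentation functions. Then
$$
\sigma=\sigma_{\rm ZM}+\Delta,\qquad \Delta=\sigma_{\rm FO}-\sigma_0,\tag{14}
$$
resums the small-$x$ logarithms in $F$ and the mass logarithms of the forward parton. By (13) it reproduces (1) and (2) at their order for any $p/m$. The term $2N_c\chi/\bar z$ cancels in $\Delta$, so $\Delta$ does not depend on how the soft gluons were separated. Its expansion in $\gamma$ can therefore also be added to a collinear calculation such as Ref. [5], at equal $x$ and $p$, after dropping the orders already included there. In that case the $O(\alpha_s^2)$ term should be taken with exact kinematics [15].

At low $p$, the higher-order difference $\sigma_{\rm ZM}-\sigma_0$ inherits the singularity of massless scattering. The tuned scales of Ref. [5] serve to suppress it. They can be avoided as follows. Put $t=p^2$, and let $R(t)=d(\sigma_{\rm ZM}-\sigma_0)/dy\,dt$ at fixed $x$ and $\mu^2=t$. Replace (14) by
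$$
\frac{d\sigma}{dy\,dt}=\frac{d\sigma_{\rm FO}}{dy\,dt}+\frac{t}{t+m^2}\,R(t+m^2)-\frac{m^2}{(t+m^2)^2}\int_{t+m^2}^\infty\!dt'\,R(t').\tag{15}
$$
The added terms are linear in $R$, so they remain of higher order. They involve only scales $\mu\ge m$ and are finite at $t=0$. If $|R|+t|R'|=O(t^{-2}\ln^n t)$, as for massless scaling, the mean value theorem shows that they differ from $R(t)$ by $O(m^2t^{-3}\ln^nt)$. All resummed logarithms are thus kept at large $p$. Finally, their sum equals
$$
-\frac{\partial}{\partial t}\Big[\frac{t}{t+m^2}\int_{t+m^2}^\infty dt'\,R(t')\Big],
$$
and the bracket vanishes at $t=0$ and at $t=\infty$. They therefore leave the integrated cross section exactly unchanged.

This argument does not use the forward limit. Applied at fixed $y$, it makes a collinear GM-VFNS spectrum for perturbative charm integrate to the fixed-order total, at NLO or NNLO. The prescriptions of Refs. [5,7–9] do not enforce this. Like them, Eq. (15) is a choice of scheme and does not determine the mass terms of higher order. The shift $t\to t+m^2$ is taken from Refs. [7,8], and the idea of preserving the total from transverse-momentum resummation [25].

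It remains to show that $\Delta$ vanishes at large $p$. Let $L=\ln(p^2/m^2)$, with $x$ and $\gamma$ fixed. In the gluon channel the limit (12) is non-uniform only for $\bar z\lesssim m/p$, where the peaks of $\rho$ and $\rho_z$ overlap. There $|I_{1z}|=O(fL)$ by the Cauchy–Schwarz inequality, so the correction is at most of relative order $Lm/p$.

In the charm channel the leading term can be found exactly. By (9), $I_{11}$ and $I_{zz}$ contribute $O(Lm^2/p^2)$ after integration over $z$. In (10), the peaks at $\mathbf q=0$ and $\mathbf q=-\mathbf p/z$ stay at least a distance $p$ from each other and from the point $\mathbf k=0$. The expansion in $m$ is therefore uniform for $x\le z\le1$, and so is the expansion about $z=1$. Together with the second term of $W$, it again contributes $O(Lm^2/p^2)$.

The first term of $W$ contributes through $J=\int_0^1dz\,[U-U_0](z^2p^2/M^2)$. The Mellin transform of $B$ is $\tilde B(\nu)=\Gamma(\nu)\Gamma^3(1-\nu)/\Gamma(2-2\nu)$ for $0<{\rm Re}\,\nu<1$. That of $rB-2\ln r$ in the same strip is $\tilde B(\nu+1)=2(1-2\nu)\tilde B(\nu)/\nu$. For ${\rm Re}\,\nu<1/2$ the $z$ integrals are Beta functions, and
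$$
\begin{aligned}
J&=\int\frac{d\nu}{2\pi i}\Big(\frac{m^2}{p^2}\Big)^{\nu}\,2\,\Gamma(\nu)\Gamma(2\nu)\Gamma^3(1-\nu)\,\frac{2-\nu+2\nu^2}{\nu}\\
&=\frac{m^2}{p^2}\big(3L^2-12L+4+4\pi^2\big)+O\Big(\frac{m^4L^2}{p^4}\Big).
\end{aligned}\tag{16}
$$
The second line comes from the triple pole at $\nu=1$. There is no pole at $\nu=1/2$, and hence no term linear in $m/p$. Relative to the Born term of (2), the mass correction in the charm channel is
$$
\frac{\Delta_c}{\sigma_c^{\rm Born}}=-\frac{3N_c\alpha_s}{4\pi}\,\frac{m^2}{p^2}\,\big[L^2+O(L)\big].\tag{17}
$$
The leading coefficient depends neither on the gluon distribution nor on the model for intrinsic charm. Asymptotically, a massless calculation overestimates the signal. At a few GeV the subleading terms are not small, and the full expression (2) should be used.

For intrinsic charm searches, Eq. (14) reduces the error from neglected masses in the hard scattering by one order. Counting $\gamma$ as of order one and ignoring logarithms, the error falls from $\alpha_sm^2/p^2$ to $\alpha_s^2m^2/p^2$ relative to the Born term. The Born term itself has no mass dependence at fixed $x$. The replacement $p\to m_T$, designed in Ref. [8] for perturbative charm, should thus not be applied to it. That would multiply the signal by $(p^2/m_T^2)^{2-\gamma}$, which is $0.64$ at $p=2m$ for small $\gamma$, and no subtraction term would compensate.

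The $O(\alpha_s^3)$ mass terms that are not enhanced at small $x_2$ remain unknown, and I have not included gluon saturation. As in Ref. [5], I have also neglected the transverse motion of intrinsic charm inside the proton. This is a higher-twist effect [26], and it can compete with or exceed $\Delta_c$ if the intrinsic transverse momenta are of order $m$.

Within these limits, the charm-quark yield in excess of perturbative production, divided by $\mathcal NC_Ff$, has the form $E=(1+\alpha_s\mathcal K)\,xc$. The linear operator $\mathcal K$ is given explicitly by (2) and involves only momentum fractions above $x$. For a given $F$ and moderate $L$, one obtains $xc=(1-\alpha_s\mathcal K)E+O(\alpha_s^2)$. Forward data can therefore be converted into the scale-independent intrinsic charm distribution at NLO with the full quark mass and without a model for its shape.
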